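\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\Ie{\mathrm{I}_e}

\title{Making Graphs Locally Irregular by Deleting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is locally irregular if adjacent vertices always have different degrees. Bensmail, Catherinot, Fioravantes, Marcille and Oijid conjectured that every connected graph with $m$ edges can be made locally irregular by deleting at most $m/3+O(1)$ edges. We disprove this with outerplanar graphs which need $3m/8$ deletions. On the other hand, we show that $(1/\sqrt2+o(1))\sqrt{mn}$ deletions suffice for every graph with $n$ vertices and $m$ edges as $m/n\to\infty$. For regular graphs we lower the constant to $2/3$, which cannot be improved.
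\end{abstract}

\maketitle

\section{Introduction and Notation}
No graph on two or more vertices has pairwise distinct degrees. It is quite possible, however, that the two ends of every edge have distinct degrees, and a graph with this property is called {\em locally irregular}. How far can a graph be from being locally irregular? The answer depends on the changes we allow.

One option is to multiply edges. The 1-2-3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT}, proved by Keusch~\cite{Ke}, says that multiplicities up to three are enough if there is no isolated edge. Another option, introduced by Baudon, Bensmail, Przyby{\l}o and Wo\'zniak~\cite{BBPW}, is to split the edge set into locally irregular subgraphs. Whenever this is possible at all, a bounded number of parts suffices~\cite{BMT}, and the bound was recently lowered to $18$ in~\cite{LMSS}. For large degrees, Przyby{\l}o~\cite{P} proved more.

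\begin{theorem}\label{three}
Every graph of minimum degree at least $10^{10}$ decomposes into three locally irregular subgraphs.
\end{theorem}

A third option is to delete edges. Following Fioravantes, Melissinos and Triommatis~\cite{FMT}, let $\Ie(G)$ be the smallest size of a set $F\subseteq E(G)$ such that $G-F$ is locally irregular. Theorem~\ref{three} shows that two thirds of the edges suffice if the minimum degree is large. Long paths and cycles need about one third of their edges. A matching needs all of them, so a general bound of this kind has to assume connectivity. Bensmail, Catherinot, Fioravantes, Marcille and Oijid~\cite{BCFMO} proposed the following, and verified it for trees and several other classes.

\begin{conjecture}\label{third}
There is a constant $c$ such that every connected graph $G$ with $m$ edges satisfies $\Ie(G)\le m/3+c$.
\end{conjecture}

We show that this conjecture is false, even for planar graphs of maximum degree $3$. We also show that only sparse graphs can violate it. For dense graphs the correct bound is not linear in $m$, but of order $\sqrt{mn}$, where $n$ is the number of vertices.

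All graphs are finite and simple. We write $d(v)$ or $d_G(v)$ for the degree of $v$, and $d_F(v)$ for the number of edges of a set $F$ at $v$. For $X\subseteq V(G)$, let $e(X)$ be the number of edges inside $X$, and let $d(v,X)$ be the number of neighbors of $v$ in $X$. For a function $f$ on the vertices, let $f(X)=\sum_{v\in X}f(v)$. Finally, $x_+=\max\{x,0\}$.

Section~\ref{lower} contains the counterexamples, together with the lower bound $(2/3-o(1))\sqrt{mn}$ given by complete graphs. In Section~\ref{upper} we prove an upper bound for all graphs with the constant $1/\sqrt2\approx 0.707$ in place of $2/3$. In Section~\ref{regular} we close the remaining gap for regular graphs.

\section{Lower Bounds}\label{lower}
A {\em pendant diamond} in a graph $G$ consists of four vertices $x,a,b,y$ and the five edges $xa,xb,ab,ya,yb$, where $x$ has exactly one further edge in $G$, and $a,b,y$ have none.

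If $G-F$ is locally irregular, then $F$ contains at least two edges of every pendant diamond. Indeed, if it contains none, then $a$ and $b$ both have degree $3$. If it contains only $ab$ or only $xa$, then the adjacent vertices $a$ and $y$ both have degree $2$. If it contains only $ya$, then $x$ has degree $2$ or $3$, while its neighbors $a$ and $b$ have degrees $2$ and $3$. The edges $xb$ and $yb$ are symmetric to $xa$ and $ya$.

\begin{theorem}\label{counter}
For every $k\ge3$, there are
\begin{enumerate}
\item a connected outerplanar graph $G_k$ with $8k$ edges and $\Ie(G_k)=3k$, and
\item a connected planar graph $H_k$ of maximum degree $3$ with $11k$ edges and $\Ie(H_k)\ge 4k$.
\end{enumerate}
In particular, Conjecture~\ref{third} is false.
\end{theorem}

\begin{proof}
To build $G_k$, take $k$ disjoint diamonds, and join their vertices $x_1,\ldots,x_k$ to one new vertex by internally disjoint paths of length $3$. The two inner vertices of such a path have the same degree, so each path must lose an edge. Each diamond must lose two edges, and hence $\Ie(G_k)\ge3k$. Deleting the middle edge of every path and the edges $xa,ya$ of every diamond shows that equality holds.

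To build $H_k$, take $k$ disjoint triangles $p_iq_is_i$, $k$ disjoint diamonds, and $k$ further vertices $w_i$. Add the edges $q_ip_{i+1}$, with indices modulo $k$, and the paths $s_iw_ix_i$. We call these $k$ edges and $k$ paths {\em links}. Every vertex of a triangle $p_iq_is_i$ lies in exactly one link.

Suppose that $H_k-F$ is locally irregular, and let $j_i$ be the number of edges of $F$ in $p_iq_is_i$. Then $j_i\ge1$, as three mutually adjacent vertices cannot all have degrees in $\{2,3\}$. Call a vertex of this triangle {\em special} if it keeps both or none of its two triangle edges. For $j_i=1,2,3$, the triangle has $1,1,3$ special vertices, respectively. So there are at most $J=\sum_i j_i$ special vertices in total.

Every link disjoint from $F$ contains a special vertex, since otherwise it contains two adjacent vertices of degree $2$ in $H_k-F$. Therefore at least $2k-J$ links meet $F$. Adding the diamonds, we get $|F|\ge J+(2k-J)+2k=4k$.
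\end{proof}

For a dense example, consider $K_n$. (For a family of orders $n$, the exact value of $\Ie(K_n)$ is determined in~\cite{BCFMO}.) If $K_n-F$ is locally irregular, then any two vertices with the same value of $d_F$ are joined by an edge of $F$. Thus, at most $j+1$ vertices have $d_F(v)=j$. If $q$ is the largest integer with $q(q+1)/2\le n$, it follows that
\begin{equation}\label{clique}
\Ie(K_n)\ge\frac12\sum_{j=0}^{q-1}j(j+1)=\frac{q^3-q}{6}=\frac23\sqrt{mn}-O(n),
\end{equation}
where $m=\binom n2$.

\section{Upper Bounds}\label{upper}
We prove two bounds. The first is explicit, and the second has a leading constant close to the one in~\eqref{clique}.

\begin{theorem}\label{explicit}
Every graph $G$ with $n$ vertices and $m$ edges satisfies
\[
\Ie(G)\le 8\sum_{v\in V(G)}\sqrt{d(v)}\le 8\sqrt{2mn}.
\]
In particular, $\Ie(G)\le m/3$ if the average degree of $G$ is at least $2304$.
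\end{theorem}

\begin{theorem}\label{main}
For every $\eps>0$ there is a constant $D$ such that every graph $G$ with $n$ vertices and $m$ edges satisfies
\[
\Ie(G)\le\Big(\frac1{\sqrt2}+\eps\Big)\sqrt{mn}+Dn.
\]
\end{theorem}

Here is the plan for Theorem~\ref{main}. We set aside a small vertex set $Z$ in which every vertex has many neighbors. The other vertices receive their final degrees in decreasing order of these degrees, and each of them may correct a bounded error on its edges to $Z$. The vertices of $Z$ are treated last. They are kept apart from the others by their residues modulo a large constant $Q$.

We need two known results on subgraphs with prescribed degrees. The first is due to Addario-Berry et al.~\cite{AADR,ADMRT}.

\begin{theorem}\label{windows}
Let $R$ be a graph, and for every vertex $v$ let $a_v^-$ and $a_v^+$ be integers with
\[
\tfrac13d_R(v)\le a_v^-\le\tfrac12d_R(v)\le a_v^+\le\tfrac23d_R(v).
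\]
Then there is a set $H\subseteq E(R)$ with $d_H(v)\in\{a_v^-,a_v^-+1,a_v^+,a_v^++1\}$ for all $v$.
\end{theorem}

The second is a special case of Lov\'asz's factor theorem~\cite{L}; see also~\cite{HHKL}.

\begin{theorem}\label{factor}
Let $G$ be a graph, and let $g,h:V(G)\to\Z$ satisfy $0\le g(v)<h(v)$ for all $v$. There is a set $H\subseteq E(G)$ with $g(v)\le d_H(v)\le h(v)$ for all $v$ if and only if
\[
\sum_{v\notin A}\big(g(v)-d_{G-A}(v)\big)_+\le h(A)\qquad\text{for all }A\subseteq V(G).
\]
\end{theorem}

Our first lemma will take care of $Z$. Theorem~\ref{windows} is used to control residues in a similar way in~\cite{BBPW,P}.

\begin{lemma}\label{residue}
Let $Q\ge2$ be a power of $2$, let $G$ be a graph of minimum degree at least $16Q^2$, and let $\rho:V(G)\to\Z$. There is a set $F\subseteq E(G)$ with
\[
|F|\le(2Q+3)\sum_v\sqrt{d(v)}
\]
such that the numbers $\rho(v)-d_F(v)$ are all congruent to $0$ or $1$ modulo $Q$ and properly color $G-F$.
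\end{lemma}

\begin{proof}
Let $q_v$ be the power of $2$ with $\frac12\sqrt{d(v)}<q_v\le\sqrt{d(v)}$. Then $q_v\ge4Q$. For every vertex $v$ we will choose $t_v\in\{0,Q,2Q,\ldots,q_v-Q\}$, and we let $W(v)$ be the set of integers congruent to $t_v$ or $t_v+1$ modulo $q_v$. Call an edge $uv$ {\em critical} if $W(u)\cap W(v)\ne\emptyset$. This happens exactly if $t_u\equiv t_v$ modulo $\min\{q_u,q_v\}$. If one of $t_u,t_v$ is fixed and the other is chosen uniformly at random, then $uv$ is critical with probability $Q/\min\{q_u,q_v\}\le1/4$.

Choose the $t_v$ so that the set $C$ of critical edges is as small as possible. Comparing with a random choice at all vertices, and with a random choice at a single vertex, we get
\[
|C|\le\sum_v\frac{Q\,d(v)}{q_v}\qquad\text{and}\qquad d_C(v)\le\frac{d(v)}4\quad\text{for all }v.
\]
As $d(v)\ge64$, every vertex $v$ lies in at least $\frac34d(v)\ge6\sqrt{d(v)}\ge6q_v$ edges outside $C$. Select $6q_v$ of them, and let $R$ be the spanning subgraph formed by all selected edges. Then $|E(R)|\le6\sum_vq_v$ and $d_R(v)\ge6q_v$.

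The two intervals in Theorem~\ref{windows} have length at least $q_v$, so we can choose both $a_v^-$ and $a_v^+$ congruent to $\rho(v)-d_C(v)-t_v-1$ modulo $q_v$. Let $H$ be the resulting edge set, and let $F=C\cup H$. Then $\rho(v)-d_F(v)\in W(v)$ for all $v$. These numbers have the required residues, and they properly color $G-F$ since no critical edge is left.

Finally, $d_H(v)\le\frac23d_R(v)+1$, and so
\[
|F|\le\sum_v\Big(\frac{Q\,d(v)}{q_v}+4q_v+\frac12\Big)\le(2Q+3)\sum_v\sqrt{d(v)}.
\]
Here we used that $Q/x+4x\le2Q+2$ for $\frac12\le x\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
We use induction on $n$. If some vertex $v$ has degree less than $64$, delete its $d(v)\le8\sqrt{d(v)}$ edges and apply induction to $G-v$. Otherwise, apply Lemma~\ref{residue} with $Q=2$ and $\rho=d_G$. The second inequality follows from the Cauchy--Schwarz inequality, and $8\sqrt{2mn}\le m/3$ for $m\ge1152n$.
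\end{proof}

The next lemma is the main step. In it, every vertex $v$ may adjust its own color by a bounded amount $\beta(v)$, as in a total weighting. Choosing the color classes one after the other as sets of maximum weight, and exploiting this by an exchange argument, is an idea of Deng and Qiu~\cite{DQ}. Their classes are independent sets. Ours may span edges, for which we charge a penalty.

\begin{lemma}\label{layers}
Let $Q\ge4$ be an integer, let $G$ be a graph with $n$ vertices and $m$ edges, and let $\rho:V(G)\to\Z$. There are a function $\beta:V(G)\to\{0,1,\ldots,100Q\}$ and a set $F\subseteq E(G)$ with
\[
|F|\le\sqrt{\frac{Q+1}{Q-2}\cdot\frac{mn}2}+6n
\]
such that the numbers $\rho(v)-d_F(v)-\beta(v)$ are never congruent to $0$ or $1$ modulo $Q$ and properly color $G-F$.
\end{lemma}

\begin{proof}
Let $L=100Q$, $\gamma=1+1/Q$ and $\theta=1-2/Q\ge\frac12$. Call an integer {\em admissible} if it is not congruent to $0$ or $1$ modulo $Q$. Among any $x$ consecutive integers, at least $\theta x-2$ are admissible.

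We go through the admissible integers $t\le\max\rho$ in decreasing order, and choose a set $I_t$ of vertices which receive the color $t$. Let $\phi_t(v)=\rho(v)-t$, and let $U_t$ be the set of vertices which are still uncolored and have $\phi_t(v)\ge1$. Choose $I_t\subseteq U_t$, possibly empty, to maximize
\[
w_t(I)=\phi_t(I)-\gamma\,e(I).
\]
Removing or adding one vertex does not increase $w_t$, so
\begin{align}
\gamma\,d(v,I_t)&\le\phi_t(v)\quad\text{for }v\in I_t,\label{in}\\
\gamma\,d(v,I_t)&\ge\phi_t(v)\quad\text{for }v\in U_t\setminus I_t.\label{out}
\end{align}
By~\eqref{out}, every vertex is eventually colored. For $v\in I_t$, put $f(v)=\phi_t(v)\ge1$ and $\mu(v)=d(v,I_t)$. Let $M$ be the set of monochromatic edges, so that $d_M=\mu$. We will find a set $F\supseteq M$ with
\begin{equation}\label{goal}
f(v)-L\le d_F(v)\le f(v)\qquad\text{for all }v.
\end{equation}
With $\beta=f-d_F$, the number $\rho(v)-d_F(v)-\beta(v)$ is then the color of $v$, and this coloring is proper on $G-F$.

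We first check that any such $F$ is small enough. Let $b(v)$ be the number of neighbors of $v$ with a larger color than $v$, so $\sum_vb(v)\le m$. Inequality~\eqref{out} applies to $v$ for all admissible $t$ with $1\le\phi_t(v)<f(v)$. For $1\le x<f(v)$, at least $\theta x-2$ of these $t$ have $\phi_t(v)\ge f(v)-x$. Therefore,
\[
\gamma\,b(v)\ge\sum_{x=1}^{f(v)-1}(\theta x-2)\ge\frac\theta2f(v)^2-3f(v)\ge\frac\theta2f(v)\big(f(v)-12\big).
\]
It follows that $f(v)\le12+\sqrt{2\gamma b(v)/\theta}$. By~\eqref{goal} and the Cauchy--Schwarz inequality,
\[
|F|\le\frac12\sum_vf(v)\le6n+\sqrt{\frac{\gamma}{\theta}\cdot\frac{mn}2},
\]
which is the claimed bound.

To find $F$, we apply Theorem~\ref{factor} to $G'=G-M$ with $h=f-\mu$ and $g=(h-L)_+$. By~\eqref{in},
\begin{equation}\label{spare}
h(v)\ge\Big(1-\frac1\gamma\Big)f(v)=\frac{f(v)}{Q+1}>0,
\end{equation}
so $0\le g<h$. If the theorem yields a set $H$, then $F=M\cup H$ satisfies~\eqref{goal}.

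Fix $A\subseteq V(G)$, and let $B$ be the set of vertices $v\notin A$ with $g(v)>d_{G'-A}(v)$. For $v\in B$ we have $g(v)=f(v)-\mu(v)-L$ and $d_{G-A}(v)\le d_{G'-A}(v)+\mu(v)$, so
\begin{equation}\label{needy}
f(v)>L\qquad\text{and}\qquad d_{G-A}(v)<f(v).
\end{equation}
The left side of the condition in Theorem~\ref{factor} is at most $f(B)$. In view of~\eqref{spare}, it is enough to show that
\begin{equation}\label{hall}
f(A)\ge(Q+1)f(B).
\end{equation}

For admissible $t$, let
\[
B_t=\{v\in B: \tfrac12f(v)\le\phi_t(v)<f(v)\}\subseteq U_t\setminus I_t.
\]
Let $Y\subseteq B_t$. Removing the vertices of $A$ from $I_t$ lowers $w_t$ by at most $f(A\cap I_t)$. Since $w_t((I_t\setminus A)\cup Y)\le w_t(I_t)$ and $\gamma\le2$, we obtain
\[
f(A\cap I_t)\ge\sum_{v\in Y}\big(\phi_t(v)-2d(v,I_t\setminus A)\big)-2e(Y).
\]
Now let $Y$ contain each vertex of $B_t$ independently with probability $1/4$, and take expectations. By~\eqref{needy} we have $2e(B_t)\le f(B_t)$, and thus
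\begin{align*}
f(A\cap I_t)&\ge\frac14\sum_{v\in B_t}\Big(\frac{f(v)}2-2d(v,I_t\setminus A)\Big)-\frac{f(B_t)}{16}\\
&=\frac1{16}\sum_{v\in B_t}\big(f(v)-8d(v,I_t\setminus A)\big).
\end{align*}
We sum this over $t$. A vertex $v\in B$ lies in at least $\frac12\lfloor f(v)/2\rfloor-2\ge f(v)/4-3$ of the sets $B_t$, and $\sum_td(v,I_t\setminus A)=d_{G-A}(v)<f(v)$. Hence,
\[
f(A)\ge\frac1{16}\sum_{v\in B}f(v)\Big(\frac{f(v)}4-11\Big)\ge\frac{25Q-11}{16}\,f(B)\ge(Q+1)f(B).
\]
This is~\eqref{hall}, and the lemma follows.
\end{proof}

It remains to replace the corrections $\beta(v)$ by deletions of edges to $Z$. Keusch~\cite{Ke} uses the edges to an independent set for a similar purpose.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a power of two $Q\ge4$, and then $0<\delta<1$, such that
\[
\sqrt{\frac{Q+1}{2(Q-2)}}\le\frac1{\sqrt2}+\frac\eps2\qquad\text{and}\qquad2(2Q+3)\sqrt\delta\le\frac\eps2.
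\]
Let $K=\max\{100Q,16Q^2\}$. Choose an integer $D\ge K+6$ so large that a binomial random variable with parameters $D$ and $\delta$ is less than $K$ with probability at most $\delta/K$.

We use induction on $n$. If some vertex has degree less than $D$, we delete its edges and apply induction to the rest of the graph. So assume that the minimum degree is at least $D$.

Select each vertex independently with probability $\delta$. Then, for every vertex with fewer than $K$ neighbors in this random set, select $K$ of its neighbors as well. The expected number of selected vertices is at most $2\delta n$. So there is a set $Z$ with $|Z|\le2\delta n$ such that every vertex of $G$, inside or outside of $Z$, has at least $K$ neighbors in $Z$.

Apply Lemma~\ref{layers} to $G-Z$ with $\rho=d_G$ to obtain $F_1$ and $\beta$. Delete $F_1$, and for every $v\notin Z$ delete $\beta(v)\le K$ of the edges from $v$ to $Z$. So far we have deleted at most $(1/\sqrt2+\eps/2)\sqrt{mn}+Dn$ edges. Every vertex $v\notin Z$ now has degree $\rho(v)-d_{F_1}(v)-\beta(v)$, and this degree will not change again.

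The graph $G[Z]$ is still untouched and has minimum degree at least $16Q^2$. Apply Lemma~\ref{residue} to it, where $\rho(z)$ is now the current degree of $z$ in the whole graph, and delete the resulting set $F_2$. By the Cauchy--Schwarz inequality,
\[
|F_2|\le(2Q+3)\sqrt{2m|Z|}\le\frac\eps2\sqrt{mn}.
\]
By the two lemmas, every remaining edge inside $Z$ or outside $Z$ joins vertices of different degrees. The same holds for the edges between $Z$ and its complement, as a vertex has degree congruent to $0$ or $1$ modulo $Q$ if and only if it lies in $Z$.
\end{proof}

\section{Regular Graphs}\label{regular}
In a regular graph we can imitate the class sizes behind~\eqref{clique} with a random partition. As a result, complete graphs are asymptotically the worst regular graphs.

\begin{theorem}\label{reg}
Every $d$-regular graph $G$ with $n$ vertices and $m$ edges satisfies
\[
\Ie(G)\le\frac23\sqrt{mn}+O(d^{1/3}n)=\Big(\frac{\sqrt2}3\sqrt d+O(d^{1/3})\Big)n.
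\]
The constant $2/3$ is best possible.
\end{theorem}

\begin{proof}
The last statement follows from~\eqref{clique}. For the bound, we may assume that $d$ is large. Let $q=\lfloor\sqrt{2d}\rfloor$ and $s=\lceil d^{1/3}\rceil$. Assign the vertices independently to classes $Z,V_1,\ldots,V_q$, where $Z$ has probability $10s/d$ and $V_j$ has probability
\[
p_j=\Big(1-\frac{10s}d\Big)\frac{2j}{q(q+1)}.
\]
Note that $dp_j=j+O(1)$. Further, mark every edge independently with probability $1/2$. Call a vertex $v$ {\em typical} if
\begin{enumerate}
\item $|d(v,V_j)-j|\le s$ for $1\le j\le q$,
\item the numbers of marked and of unmarked edges from $v$ to $Z$ both lie between $4s$ and $6s$, and
\item at least $d/3$ of the edges at $v$ are marked.
\end{enumerate}
By Chernoff's inequality, $v$ fails to be typical with probability $\exp(-\Omega(d^{1/6}))$. This event is mutually independent of the corresponding events for all vertices at distance more than $2$ from $v$, and there are at most $d^2$ other vertices within distance $2$. By the Lov\'asz Local Lemma (see~\cite{AS}), we may assume that all vertices are typical.

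Delete all edges inside the classes, and all marked edges meeting $Z$. A vertex $v\in V_j$ loses between $j+3s$ and $j+7s$ edges, and still has at least $4s$ edges to $Z$. Delete as many of these as needed to give $v$ degree exactly $d-j-7s$. Every vertex of $Z$ has degree at most $2d/3<d-q-7s$. So vertices in different classes have different degrees, and the resulting graph is locally irregular.

As $G$ is regular, double counting gives $|V_j|\le(j+s)n/d$ and $|Z|\le12sn/d$. The set $F$ of deleted edges therefore satisfies
\begin{align*}
2|F|&\le\sum_{j=1}^q(j+7s)|V_j|+d|Z|\le\frac nd\sum_{j=1}^qj(j+s)+19sn\\
&=\Big(\frac{2\sqrt2}3\sqrt d+O(s)\Big)n.\qedhere
\end{align*}
\end{proof}

\section{Conclusion and Open Questions}
Conjecture~\ref{third} is false, and every counterexample has bounded average degree. We have not determined the constant which should replace $1/3$.

\begin{question}
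Is there a constant $c$ such that every connected graph $G$ with $m$ edges satisfies $\Ie(G)\le3m/8+c$?
\end{question}

Both families in Theorem~\ref{counter} have many bridges, and we do not know if Conjecture~\ref{third} holds for $2$-connected graphs.

For dense graphs, the best constant in Theorem~\ref{main} lies between $2/3$ and $1/\sqrt2$. Theorem~\ref{reg} suggests that the lower value is the truth.

\begin{conjecture}
For every $\eps>0$ there is a constant $D$ such that every graph $G$ with $n$ vertices and $m$ edges satisfies $\Ie(G)\le(2/3+\eps)\sqrt{mn}+Dn$.
\end{conjecture}

\end{document}
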